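\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\title[Stability of Llarull's Theorem for Areas]{On the Stability of Llarull's Theorem for Area-Nonincreasing Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In its full strength, Llarull's Theorem compares only areas: a closed spin $n$-manifold, $n\geq3$, with scalar curvature at least $n(n-1)$ and an area-nonincreasing map of nonzero degree to the unit sphere is isometric to the unit sphere. Kazaras-Xu showed that this form of the theorem is not stable in the Intrinsic Flat sense. We prove that it becomes stable, in every dimension and with no additional hypothesis, after cutting along a hypersurface of small area. If the scalar curvature is at least $n(n-1)-\eps$, then the manifold contains a domain with small boundary which is close to the unit sphere in the $C^0$, Gromov-Hausdorff, and volume preserving Intrinsic Flat senses. The closeness depends only on $n$ and $\eps$. The argument converts the area bound into almost Killing spinors, and then isolates a single sphere by comparing the Green's functions of the Dirac operator and the conformal Laplacian.
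\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature limits how large a manifold can be, and the natural measure of size in this context is area. The sharpest expression of this principle is due to Llarull \cite{Llarull}:
\begin{quote}
\emph{Let $M$ be a closed connected spin manifold of dimension $n\geq3$ with scalar curvature at least $n(n-1)$. A map of nonzero degree from $M$ to the unit sphere which does not increase the area of any surface is an isometry.}
\end{quote}
Gromov's \emph{Spherical Stability Problem} \cite{Gromov} asks what $M$ looks like when the curvature bound is relaxed to $n(n-1)-\eps$. The expected picture is a round sphere to which other regions, of arbitrary size and shape, are attached along narrow necks; see Sweeney \cite{Sweeney} for examples. Our main result, Theorem \ref{thm-Main}, establishes this picture under Llarull's original hypotheses.

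Allen-Bryden-Kazaras \cite{ABK} treated metrics $g\geq g_{\Sp}$ on the $3$-sphere. They obtained convergence in the volume preserving Intrinsic Flat sense of Sormani-Wenger \cite{SW}, assuming bounds on the volume, diameter, and Cheeger constant. Hirsch-Zhang \cite{HZ} proved a similar statement in all dimensions. Both convergence results compare \emph{distances}. When only areas are compared, a map may stretch a short curve across the entire sphere, and Kazaras-Xu \cite[Section 1.3.4]{KX} used their drawstring construction to show that Intrinsic Flat convergence then fails. Some part of the manifold must therefore be discarded. We work with the following class.

\begin{defn}\label{defn:class}
Given $n\geq3$ and $\eps>0$, let $\Sc_n(\eps)$ denote the class of triples $(M,g,f)$, where $(M,g)$ is a closed connected Riemannian spin $n$-manifold and $f:M\to\Sp^n$ is a smooth map, which satisfy
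\begin{enumerate}[label=(\roman*)]
\item a degree condition: $\deg f\neq0$,
\item an area bound: $|df(v)\wedge df(v')|\leq|v\wedge v'|_g$ for all $v,v'\in T_xM$ and $x\in M$,
\item a scalar curvature bound: $R_g\geq n(n-1)-\eps$.
\end{enumerate}
\end{defn}

There is no restriction on the volume, diameter, or isoperimetric constants of $M$, and none on the Lipschitz constant or multiplicity of $f$. Given a domain $\Omega\subset M$, write $d_\Omega$ for the distance measured by paths in $\Omega$.

\begin{thm}\label{thm-Main}
Let $(M_i,g_i,f_i)\in\Sc_n(\eps_i)$ with $\eps_i\to0$. Then for large $i$ there are connected compact smooth domains $\Omega_i\subset M_i$ and smooth embeddings $\Phi_i:\Omega_i\to\Sp^n$ such that
\begin{enumerate}[label=(\alph*)]
\item $|\partial\Omega_i|_{g_i}\to0$ and $|\Sp^n\setminus\Phi_i(\Omega_i)|\to0$,
\item $\sup_{\Omega_i}|\Phi_i^*g_{\Sp}-g_i|_{g_i}\to0$ and $\int_{\Omega_i}|\Phi_i-f_i|\,dV_{g_i}\to0$,
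\item $\sup_{x,y\in\Omega_i}|d_{\Omega_i}(x,y)-d_{\Sp}(\Phi_i(x),\Phi_i(y))|\to0$.
\end{enumerate}
In particular, $(\Omega_i,d_{\Omega_i})$ converges to the unit sphere in the measured Gromov-Hausdorff and volume preserving Intrinsic Flat senses.
\end{thm}

This mode of convergence is the one used by Dong-Song \cite{DS} for the positive mass theorem in dimension $3$. If the Cheeger constant $IN_1(g)=\inf_A|\partial A|_g/\min(|A|_g,|M\setminus A|_g)$ is bounded below, as proposed in \cite{ABK}, then the discarded region is also small in volume.

\begin{cor}\label{cor:Cheeger}
In Theorem \ref{thm-Main}, suppose further that $IN_1(g_i)\geq\Lambda>0$. Then $|M_i\setminus\Omega_i|_{g_i}\to0$, the volumes $|M_i|_{g_i}$ converge to $|\Sp^n|$, and $\deg f_i=\pm1$ for large $i$. If, in addition, the maps $f_i$ are $1$-Lipschitz, then $(M_i,g_i)$ itself converges to the unit sphere in the volume preserving Intrinsic Flat sense.
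\end{cor}

The closest earlier result is \cite[Theorem 1.1]{HZ}, which also allows area-nonincreasing maps. Let $N$ be the largest number of preimages of a regular value of $f$. Hirsch-Zhang divide $M$ into a set on which $df$ is almost isometric, a set with boundary area at most $CN\sqrt\eps$, and a set of volume at most $CN\sqrt\eps$. Their theorem does not bound the boundary of the last set or control distances in the first, and $f$ may be many-to-one there. Theorem \ref{thm-Main} removes the dependence on $N$, makes the entire cut small in area, and produces one embedded sphere with the correct distances. Unlike \cite{HZ} we give no rate, and unlike \cite{ABK} we use a pointwise curvature bound. We have also not been able to remove the spin hypothesis. Wang-Wang-Xie-Zhu \cite{WWXZ} recently removed it from the distance form of Llarull's Theorem, but to our knowledge even the rigidity statement for areas is open without it.

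The proof must overcome three difficulties. The first is that $df$ has no uniform bound in any Lebesgue space, so $f$ cannot be used to build test functions. Its cofactor matrix, however, is bounded and divergence free. Following the idea behind Reshetnyak's rigidity theorem \cite{Reshetnyak}, we use this to show that Llarull's twisted spinor is close in $L^2$ to \emph{untwisted} spinors which almost attain equality in Friedrich's inequality \cite{Friedrich}. For $1$-Lipschitz maps, a link between the two theorems was found by B\"ar \cite{Bar}.

Second, cutting along a small hypersurface requires a replacement for $f$ with a Hessian bound. We construct one by solving equations of prescribed mean curvature type, and we choose the harmonic spinor only after enlarging the metric along the solutions. This deformation goes back to the use of Jang's equation by Schoen-Yau \cite{SY}. Iterating it with weights, one coordinate at a time, is an idea from the OpenAI preprint on rational inessentiality, which was combined with Dirac operators by Ma-Wang-Xie-Yu-Zhu; see \cite{MWXYZ} and the references there.

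Third, an almost isometric immersion with small boundary need not split into sheets. For example, it could be a branched cover with a thin tube around the branch set removed. We rule this out with a pointwise inequality between two Green's functions, which holds at every scale and is an equality on the round sphere. It comes from the refined Kato inequality, in the spirit of Hijazi \cite{Hijazi} and B\"ar-Dahl \cite{BD}.

Section \ref{sect:background} collects the facts we need about Dirac operators, graphs, and convergence. In Section \ref{sect:global} we establish integral estimates over all of $M$. Section \ref{sect:polar} localizes these estimates by choosing a pole for the Green's function, and identifies that Green's function with the spherical one. Theorem \ref{thm-Main} and Corollary \ref{cor:Cheeger} are proven in Section \ref{sect:convergence}.

\section{Background}\label{sect:background}

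\textbf{Conventions and notations:} we regard $(\Sp^n,g_\Sp)$ as the unit sphere in $\R^{n+1}$. The letters $C$ and $c_*$ denote positive constants which depend only on $n$ and may change from line to line. Integrals are taken over $M$ with respect to $dV=dV_g$ unless another measure is shown. Clifford multiplication by a tangent vector $v$ is denoted by $c(v)$; it is skew-Hermitian and $c(v)^2=-|v|^2$.

\subsection{Twisted Dirac operators}
Let $\Sigma$ be an irreducible complex Clifford module for $\R^{n+1}$, with Hermitian generators satisfying $\gamma(y)^2=|y|^2$. The one-form $\omega=\gamma(y)\gamma(dy)$ on $\Sp^n$ is skew-Hermitian and satisfies $\omega(v)^2=-|v|^2$ and $d\omega=-\omega\wedge\omega$. Its entries are linear combinations of the Killing forms $y_jdy_k-y_kdy_j$, so it is divergence free.

Let $(M,g)$ be closed and spin, and let $f:M\to\Sp^n$ be smooth. On the bundle $S(M)\otimes\Sigma$ we write $\nabla$ and $D$ for the untwisted connection and Dirac operator. For $t\in[0,1]$, let $D^t$ be the Dirac operator of the connection $\nabla^t=\nabla+tf^*\omega$. Direct calculation gives
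\begin{equation}\label{eq:flip}
\nabla^{1-t}\circ\gamma(f)=\gamma(f)\circ\nabla^t.
\end{equation}

\begin{thm}[\cite{Llarull,LSW}]\label{thm:kernel}
If $\deg f\neq0$, then $D^t$ has nontrivial kernel for some $t\in[0,1]$.
\end{thm}

For even $n$ one takes $t=\frac12$. The eigenbundles of $\gamma(f)$ are then the pulled back half-spinor bundles of $\Sp^n$, whose twisted indices differ by $\pm2\deg f$. For odd $n$ the connections preserve the two halves of $\Sigma$, and on one half the spectral flow of $D^t$ is $\pm\deg f$ by \cite[Section 3.2]{LSW}.

Choose measurable orthonormal frames $e_j$ of $TM$ and $\bar e_j$ of $f^*T\Sp^n$ so that $df(e_j)=\mu_j\bar e_j$ with $\mu_j\geq0$. These frames are never differentiated. Let $U$ be the $\R^{n+1}$-valued one-form with $U(e_j)=\bar e_j$, and set
\[
c_j=c(e_j),\qquad\gamma_j=\gamma(\bar e_j),\qquad\omega_j=\gamma(f)\gamma_j,\qquad P_j=c_j\omega_j.
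\]
The $P_j$ are commuting Hermitian involutions which anticommute with $\gamma(f)$. The twisting curvature of $\nabla^t$ is $-t(1-t)f^*(\omega\wedge\omega)$. Writing $b_{jk}=4t(1-t)\mu_j\mu_k$, the Lichnerowicz formula reads
\[
(D^t)^2=(\nabla^t)^*\nabla^t+\tfrac14R_g+\mathcal R,\qquad\mathcal R=-\tfrac12\sum_{j<k}b_{jk}P_jP_k.
\]
Define $Q(\Psi)=n(n-1)|\Psi|^2+4\ip{\mathcal R\Psi,\Psi}$. If $f$ is area-nonincreasing, then $0\leq b_{jk}\leq1$, and so
\begin{align}\label{eq:Q}
\begin{split}
Q(\Psi)&=\sum_{j<k}\Big(2(1-b_{jk})|\Psi|^2+b_{jk}|P_j\Psi-P_k\Psi|^2\Big)\\
&\geq\sum_{j<k}\Big((1-b_{jk})|\Psi|^2+\tfrac14|P_j\Psi-P_k\Psi|^2\Big).
\end{split}
\end{align}
In this case at most one $\mu_j$ exceeds $1$, and every product of two or more of the $\mu_j$ with distinct indices is at most $1$.

\subsection{Weighted scalar curvature of graphs}
For a smooth measure $m=e^\phi dV_g$, let $S(g,m)=R_g-2\Delta\phi-|d\phi|^2$. Write $\dv_m$ for the divergence with respect to $m$, and $\Delta_{g,m}=\dv_m\nabla$. For a positive function $\rho$ we have
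\begin{equation}\label{eq:reweight}
S(g,\rho m)=S(g,m)-2\rho^{-1}\Delta_{g,m}\rho+|d\log\rho|^2.
\end{equation}
If $D^t(e^{\phi/2}\Psi)=0$, then the Lichnerowicz formula and one integration by parts give the weighted identity (compare \cite{BO})
\begin{equation}\label{eq:weightedL}
\int\Big(4|\nabla^t\Psi|^2+Q(\Psi)+\big(S(g,m)-n(n-1)\big)|\Psi|^2\Big)dm=0.
\end{equation}
The important feature of the next lemma is that its constant does not depend on $dF$.

\begin{lem}\label{lem:graph}
Let $(M,g)$ be closed, $m=e^\phi dV_g$, and $\theta\in(0,1]$. Given a smooth function $F$ with $|F|\leq n+1$, there is a smooth solution $w$ of
\begin{equation}\label{eq:graph}
W\dv_m\Big(\frac{\nabla w}{W}\Big)=w-F,\qquad W=\sqrt{1+\theta^2|dw|^2},
\end{equation}
with $|w|\leq n+1$. Moreover, there is a smooth function $\rho>0$ so that the metric $g'=g+\theta^2dw^2$ satisfies
\begin{equation}\label{eq:gain}
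S(g',\rho m)\geq S(g,m)+\theta^2W^{-2}|\nabla^2w|_{g'}^2+|d\log\rho|_{g'}^2-C\theta^2.
\end{equation}
\end{lem}

\begin{proof}
For any smooth $w$, the graph of $\theta w$ in $M\times\R$ has induced metric $g'$ and, up to sign, second fundamental form $A=\theta\nabla^2w/W$. Set $\beta=\theta\nabla w/W$ and $h=\dv_m\beta$, and note that $|\beta|_{g'}\leq W$. The upward unit normal is $(-\beta,1/W)$, and the weighted mean curvature is $-h$. Let $m'=e^\phi dV_{g'}=Wm$ and $\Ric_\phi=\Ric-\nabla^2\phi$. The Gauss equation, and the variation of weighted mean curvature under vertical translation, give
\begin{align}
S(g',m')&=S(g,m)-2\Ric_\phi(\beta,\beta)+h^2-|A|_{g'}^2,\label{eq:Gauss}\\
W\Delta_{g',m'}W^{-1}&=-|A|_{g'}^2-\Ric_\phi(\beta,\beta)-dh(\beta).\label{eq:Jacobi}
\end{align}

We first solve \eqref{eq:graph}, which may be written as
\begin{equation}\label{eq:nondiv}
\tr_{g'}\nabla^2w+\ip{d\phi,dw}_g=w-F.
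\end{equation}
The maximum principle gives $|w|\leq n+1$. For a solution $h=\theta(w-F)/W$, so \eqref{eq:Jacobi} implies
\[
\Delta_{g',m'}\log W\geq|d\log W|_{g'}^2-C'(1+|d\log W|_{g'}),
\]
where $C'$ may depend on $g,\phi,F$. Also $\Delta_{g',m'}(\theta w)=h/W$ is bounded and $|\theta dw|^2_{g'}=1-W^{-2}$. For $N>0$, at a maximum of $\log W+N\theta w$ we therefore have $N^2(1-W^{-2})\leq C'(1+N)$, after increasing $C'$. Taking $N$ large forces $W\leq2$ at this point, and so $W$ is bounded on $M$. These bounds are uniform when $F$ is replaced by $sF$, $s\in[0,1]$. The linearization of \eqref{eq:nondiv} is invertible by the maximum principle. Standard quasilinear estimates \cite[Chapter 13]{GT} and the continuity method now provide a smooth solution.

Next, set $Z=h\beta$, so that $|h|+|Z|_{g'}\leq C\theta$ and $\dv_mZ=h^2+dh(\beta)$. Combining \eqref{eq:reweight}, \eqref{eq:Gauss}, and \eqref{eq:Jacobi} yields
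\[
S(g',m)=S(g,m)+|A|_{g'}^2+|d\log W|_{g'}^2-h^2+2\dv_mZ.
\]
Let $\rho$ be a positive first eigenfunction of $-\Delta_{g',m}+\dv_mZ$. The quadratic form of this operator is $\int(|dv|_{g'}^2-2v\,dv(Z))\,dm$, so its first eigenvalue is at least $-\sup|Z|^2_{g'}\geq-C\theta^2$. Another application of \eqref{eq:reweight} gives \eqref{eq:gain}.
\end{proof}

\subsection{Gromov-Hausdorff and Intrinsic Flat convergence}
Volume preserving Intrinsic Flat convergence means that the Intrinsic Flat distance $d_{\mathcal F}$ tends to zero and the volumes converge. We use the following form of an estimate of Lakzian-Sormani.

\begin{thm}[{\cite[Theorem 4.6]{LS}}]\label{thm:LS}
Let $M_1,M_2$ be compact oriented Riemannian $n$-manifolds, possibly with boundary. Let $\psi:A_1\to A_2$ be an orientation preserving diffeomorphism between connected smooth domains $A_j\subset M_j$ whose diameters in $M_j$ are at most $D_0$. Suppose that $(1+\eta)^{-2}g_1\leq\psi^*g_2\leq(1+\eta)^2g_1$ and $|d_{M_1}(x,y)-d_{M_2}(\psi(x),\psi(y))|\leq\eta$ for all $x,y\in A_1$. Then
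\[
d_{\mathcal F}(M_1,M_2)\leq\sum_{j=1}^2\Big(\tau(\eta,D_0)\big(|A_j|+|\partial A_j|\big)+|M_j\setminus A_j|\Big),
\]
where $\tau(\eta,D_0)\to0$ as $\eta\to0$.
\end{thm}

To control distances we will trim a large subset of the sphere, as Dong-Song \cite{DS} do in $\R^3$.

\begin{lem}\label{lem:trim}
Let $O_i\subset\Sp^n$ be open sets with $|\Sp^n\setminus O_i|\to0$ and $\cH^{n-1}(\partial O_i)\to0$. For large $i$ there are connected compact smooth domains $O_i'\subset O_i$ such that
\[
|\Sp^n\setminus O_i'|+|\partial O_i'|+\sup_{O_i'\times O_i'}|d_{O_i'}-d_\Sp|\to0.
\]
\end{lem}

\begin{proof}
Fix a small $\delta>0$. By a diagonal argument, it suffices to make the first two terms tend to zero and the third at most $C\delta$.

The great circles meeting a ball of radius $s$ have measure at most $Cs^{n-1}$, so those meeting $\partial O_i$ have measure at most $C\cH^{n-1}(\partial O_i)$. Thus, for all pairs of points outside a set of measure $o(1)$, the great circle through them lies in $O_i$. By Fubini's theorem there are sets $E_i\subset O_i$ with $|\Sp^n\setminus E_i|\to0$ such that each $y\in E_i$ is joined by a minimizing segment in $O_i$ to all points outside a set of measure $o(1)$, uniformly in $y$. Any $y,y'\in E_i$ are then joined in this way to a common point at distance $o(1)$ from $y$. Hence $d_{O_i}\leq d_\Sp+o(1)$ on $E_i\times E_i$.

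For large $i$ choose a finite set $V\subset E_i$ which is $\delta^2$-dense in $\Sp^n$. The function $d=\min(d_{O_i}(\cdot,V),1)$ is locally $1$-Lipschitz on $O_i$ and less than $\delta$ on $E_i$. The coarea formula gives $s\in(3\delta,4\delta)$ with $\cH^{n-1}(\{d=s\})\leq|\Sp^n\setminus E_i|/\delta$. The open set $B=\{d<s\}$ therefore contains $E_i$ and satisfies $\cH^{n-1}(\partial B)\to0$. Each point of $B$ is joined to $V$ by a path in $B$ of length less than $4\delta$. Points $y,y'\in V$ with $d_\Sp(y,y')\leq2\delta$ are joined in $B$ by a path of length $d_\Sp(y,y')+o(1)$. Dividing a minimizing geodesic into at most $1+\pi/\delta$ arcs of length at most $\delta$, and moving their endpoints to $V$, shows that $d_B\leq d_\Sp+C\delta$ on $B\times B$.

Finally, cover $\partial B$ by finitely many balls whose radii satisfy $\sum s_k^{n-1}=o(1)$. Deleting them from $B$ and rounding corners gives a compact smooth domain $B'\subset B$ with $|\Sp^n\setminus B'|+|\partial B'|\to0$. Choose a finite $\delta$-net in each component of $B'$ with respect to $d_{B'}$, and join each pair of net points by an almost $d_B$-minimizing smooth path in $B$. Let $O_i'$ be the union of $B'$ with thin neighborhoods of these paths, with corners rounded. Since $n\geq3$, the added boundary area can be made arbitrarily small.
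\end{proof}

\section{Global Estimates}\label{sect:global}

For the rest of the paper we fix a sequence as in Theorem \ref{thm-Main}, assume $\eps_i$ is small, and suppress the index $i$. Limits and $o(1)$ refer to $i\to\infty$. We write $A\approx B$ to mean $\|A-B\|_{L^2(M)}\to0$.

We begin by constructing an almost parallel spinor, together with a smoothing of $f$ whose Hessian is controlled wherever the spinor lives.

\begin{lem}\label{lem:spinor}
There are $t\in[0,1]$, a smooth section $\Psi$ of $S(M)\otimes\Sigma$ with $\int|\Psi|^2=1$, and a smooth map $w:M\to\R^{n+1}$ with $|w|\leq C$, such that
\begin{gather}
\int|\nabla^t\Psi|^2+Q(\Psi)\leq C\eps,\label{eq:parallel}\\
\int\big(|dw|^2+|\nabla^2w|^2\big)|\Psi|^2\leq C,\label{eq:Hessian}\\
\int|\Delta w-w+(n+1)f|\,|\Psi|^2\leq C\sqrt\eps.\label{eq:almostPDE}
\end{gather}
\end{lem}

\begin{proof}
Let $\theta=\sqrt\eps$. Starting from $(g^{(0)},m_0)=(g,dV)$, apply Lemma \ref{lem:graph} successively with $F=(n+1)f_\ell$ for $\ell=1,\dots,n+1$, where $f_\ell$ are the components of $f$. This produces functions $w_\ell,W_\ell,\rho_\ell$ and pairs $g^{(\ell)}=g^{(\ell-1)}+\theta^2dw_\ell^2$, $m_\ell=\rho_\ell m_{\ell-1}$. Let $(\hat g,\hat m)$ be the last pair, let $w=(w_1,\dots,w_{n+1})$, and let $B_\ell$ be the Hessian of $w_\ell$ with respect to $g^{(\ell-1)}$. Hats will denote quantities computed using $\hat g$.

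Since $\hat g\geq g$, the map $f$ is area-nonincreasing for $\hat g$. Theorem \ref{thm:kernel}, \eqref{eq:weightedL}, and \eqref{eq:gain} give $t$ and $\hat\Psi$ with $\int|\hat\Psi|^2d\hat m=1$ and
\begin{equation}\label{eq:hat}
\int\Big(|\hat\nabla^t\hat\Psi|_{\hat g}^2+\hat Q(\hat\Psi)+\sum_\ell\Big(\frac{\theta^2|B_\ell|^2_{g^{(\ell)}}}{W_\ell^2}+|d\log\rho_\ell|^2_{g^{(\ell)}}\Big)|\hat\Psi|^2\Big)d\hat m\leq C\theta^2.
\end{equation}
We have $dV_{\hat g}\geq(1+\theta^2|dw|^2)^{1/2}dV$ and $\prod\mu_j\leq1$. Hence the smallest product $\hat\mu_j\hat\mu_k$ with $j<k$ is at most $(1+\theta^2|dw|^2)^{-1/n}$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:Qhat}
\hat Q(\hat\Psi)\geq c_*\min(\theta^2|dw|^2,1)\,|\hat\Psi|^2.
\end{equation}

We now return to $g$ on the set $\mathcal U=\{\theta|dw|\leq1\}$, where $g\leq g^{(\ell)}\leq2g$. The Levi-Civita connections of $g^{(\ell)}$ and $g^{(\ell-1)}$ differ there by at most $C\theta^2|dw||B_\ell|$. By induction on $\ell$, the quantities $|\nabla^2w|$ and $\sum|B_\ell|$ are comparable on $\mathcal U$. Identify the spinor bundles of $g$ and $\hat g$ isometrically, using the positive square root of $g^{-1}\hat g$ as in \cite{BG}. On $\mathcal U$ the two spin connections differ by at most $C|\nabla\hat g|\leq C\theta|\nabla^2w|$. The two-form $f^*(\omega\wedge\omega)$ is bounded, so $|\mathcal R-\hat{\mathcal R}|\leq C\theta^2|dw|^2$ there. In view of \eqref{eq:Qhat}, we have $Q\leq C\hat Q$ on $\mathcal U$.

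Let $\chi\in[0,1]$ be a fixed smooth function of $\theta^2|dw|^2$, supported in $\mathcal U$ and equal to $1$ where $\theta|dw|\leq\frac12$. Then $|d\chi|\leq C\theta|\nabla^2w|$. Set $\Psi=\chi(\rho_1\cdots\rho_{n+1})^{1/2}\hat\Psi$, so that $|\Psi|^2dV=\chi^2|\hat\Psi|^2d\hat m$. Inequalities \eqref{eq:hat} and \eqref{eq:Qhat} show that $\int|\Psi|^2\geq1-C\eps$, and they imply \eqref{eq:parallel} and \eqref{eq:Hessian}. We normalize $\Psi$ to have unit norm.

Lastly, $w_\ell$ satisfies \eqref{eq:nondiv} for the metric $g^{(\ell-1)}$, with $\phi=\sum_{k<\ell}\log(\rho_k/W_k)$. On $\mathcal U$ this gives
\[
|\Delta w-w+(n+1)f|\leq C|dw|\Big(\theta|\nabla^2w|+\sum_\ell|d\log\rho_\ell|\Big).
\]
Inequality \eqref{eq:almostPDE} follows from \eqref{eq:hat}, \eqref{eq:Hessian}, and the Cauchy-Schwarz inequality.
\end{proof}

The connection $\nabla^t$ contains $df$, so Lemma \ref{lem:spinor} gives no bound on $\nabla\Psi$. The next lemma replaces $\Psi$ by spinors whose untwisted derivatives are controlled. Define $\lambda>0$ by $\lambda^2=\frac{n}{4(n-1)}(n(n-1)-\eps)$, so that $\lambda\to\frac n2$.

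\begin{lem}\label{lem:Killing}
After possibly replacing $\gamma$ by $-\gamma$, there are smooth sections $K,L$ of $S(M)\otimes\Sigma$ with $DK=-\lambda L$ and $\|DL\|_{L^2}\leq C$, such that
\begin{gather}
\gamma(f)L\approx L,\qquad\gamma(f)K\approx-K,\qquad c_jK\approx\gamma_jL,\label{eq:KLalg}\\
\nabla_{e_j}L\approx\tfrac12\gamma_jL,\qquad\nabla_{e_j}K\approx-\tfrac12\gamma_jK.\label{eq:KLder}
\end{gather}
Moreover, the Lipschitz function $u=\min(|\Psi|,|K|,|L|)$ satisfies
\begin{equation}\label{eq:u}
u\approx|K|\approx|L|,\qquad du\approx d|K|\approx d|L|\approx0,\qquad\int u^2\geq\tfrac12-o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=\pm1$ record whether $U$ preserves orientation, and set $J=\sigma\prod_k\mu_k$ and $\nu_j=\sigma\prod_{k\neq j}\mu_k$. Since $n\geq3$, both $|J|$ and $|\nu_j|$ are at most $1$. By \eqref{eq:Q} and \eqref{eq:parallel} we have $t\to\frac12$, and $\mu_j\mu_k\to1$ in $|\Psi|^2dV$-measure for $j\neq k$. Using $n\geq3$ again, each $\mu_j\to1$ in this measure. Therefore
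\begin{equation}\label{eq:approxP}
P_j\Psi\approx P_1\Psi,\qquad J\Psi\approx\nu_j\Psi\approx\sigma\Psi.
\end{equation}
The same relations hold for $\gamma(f)\Psi$.

The matrix valued $(n-1)$-form $f^*({*\omega})$ is closed. Equivalently, the matrix valued vector field $\sum_j\nu_j\omega_je_j$ is smooth and divergence free. For smooth sections $\Xi,\chi$ we thus have
\[
\int\sum_j\nu_j\Big(\ip{\omega_j\nabla_{e_j}\Xi,\chi}+\ip{\omega_j\Xi,\nabla_{e_j}\chi}\Big)=0.
\]
Substituting $\nabla_{e_j}=\nabla^s_{e_j}-s\mu_j\omega_j$ in the first term and $\omega_j=-c_jP_j$ in the second gives
\begin{equation}\label{eq:Piola}
\int\sum_j\nu_j\ip{P_j\Xi,c_j\nabla_{e_j}\chi}+ns\int J\ip{\Xi,\chi}=-\int\sum_j\nu_j\ip{\omega_j\nabla^s_{e_j}\Xi,\chi}.
\end{equation}
Crucially, the unbounded quantities $\mu_j$ enter only through $\nu_j$ and $J$.

Apply \eqref{eq:Piola} with $(\Xi,s)=(\Psi,t)$ and with $(\Xi,s)=(\gamma(f)\Psi,1-t)$. By \eqref{eq:flip} and \eqref{eq:parallel}, the right side is $o(1)\|\chi\|_{L^2}$ in both cases. Set
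\[
L_0=\tfrac12\sigma(1+\gamma(f))\Psi,\qquad K_0=P_1L_0.
\]
Changing the sign of $\gamma$ does not affect $\omega$, so we may assume $\int|L_0|^2\geq\frac12$. Averaging the two identities and using \eqref{eq:approxP}, we find that uniformly in $\chi$,
\begin{equation}\label{eq:weakDirac}
\Big|\int\ip{K_0,D\chi}+\lambda\ip{L_0,\chi}\Big|\leq o(1)\|\chi\|_{W^{1,2}}.
\end{equation}

The untwisted Lichnerowicz formula gives Friedrich's inequality in the form
\begin{equation}\label{eq:Friedrich}
\int\sum_j\big|\nabla_{e_j}\chi+\tfrac1nc_jD\chi\big|^2\leq\frac{n-1}{n}\int\big(|D\chi|^2-\lambda^2|\chi|^2\big).
\end{equation}
In particular $\|\chi\|_{W^{1,2}}\leq C\|D\chi\|_{L^2}$, and $\mathcal B=-\lambda D^{-1}$ is a self-adjoint contraction of $L^2$. Inequality \eqref{eq:weakDirac} now says that $\mathcal BL_0\approx K_0$. Since $|K_0|=|L_0|$, it follows that
\[
\|\mathcal BK_0-L_0\|_{L^2}^2\leq2\|L_0\|_{L^2}^2-2\re\int\ip{K_0,\mathcal BL_0}\to0.
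\]
Choose a smooth $K_1\approx K_0$, and define $L=\mathcal BK_1$ and $K=\mathcal BL$. Then $L\approx L_0$, $K\approx K_0$, $DK=-\lambda L$, and $DL\approx-\lambda K$. The right side of \eqref{eq:Friedrich} tends to zero for both $K$ and $L$, so $\nabla_{e_j}L\approx\frac12c_jK$ and $\nabla_{e_j}K\approx\frac12c_jL$.

By construction $\gamma(f)L_0=L_0$ and $\gamma(f)K_0=-K_0$. Using \eqref{eq:approxP},
\[
c_jK_0\approx c_jP_jL_0=-\omega_jL_0=\gamma_jL_0,\qquad c_jL_0\approx c_jP_jK_0=-\omega_jK_0=-\gamma_jK_0.
\]
This proves \eqref{eq:KLalg} and \eqref{eq:KLder}. Since $\gamma_j$ exchanges the eigenspaces of $\gamma(f)$, we have $|\ip{\gamma_jL,L}|\leq|L|\,|L-\gamma(f)L|$. Together with \eqref{eq:KLder} this gives $d|L|\approx0$, and similarly $d|K|\approx0$. The rest of \eqref{eq:u} follows from $|K_0|=|L_0|\leq|\Psi|$ and $|d|\Psi||\leq|\nabla^t\Psi|$.
\end{proof}

We use these spinors to identify $w$, and to compare the operators
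\[
\cL=-\Delta+a\ \text{ on }M,\qquad\cL_\Sp=-\Delta_\Sp+a_0\ \text{ on }\Sp^n.
\]
Here $a=\frac{n-2}{4(n-1)}(n(n-1)-\eps)$ and $a_0=\frac{n(n-2)}4=\lim a$. Note that $\cL_\Sp$ is the conformal Laplacian of the sphere.

\begin{cor}\label{cor:chart}
We have $u(w-f)\approx0$ and $u(dw-U)\approx0$. Moreover, for each fixed polynomial $\varphi$ on $\R^{n+1}$,
\begin{equation}\label{eq:resolvent}
\cL^{-1}\big(u\,(\cL_\Sp\varphi)\circ f\big)\approx u\,\varphi\circ f.
\end{equation}
\end{cor}

\begin{proof}
For quantities defined on $\{u>0\}$, write $A\sim B$ if $u(A-B)\approx0$. Since $u\leq\min(|K|,|L|)$, Lemma \ref{lem:Killing} shows that the unit spinors $\tilde K=K/|K|$ and $\tilde L=L/|L|$ satisfy \eqref{eq:KLalg} and \eqref{eq:KLder} with $\sim$ in place of $\approx$. Define an $\R^{n+1}$-valued function $X$ and one-form $Y$ by
\[
\ip{X,y}=\ip{\gamma(y)\tilde L,\tilde L},\qquad\ip{Y(v),y}=\re\ip{\gamma(y)c(v)\tilde K,\tilde L}.
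\]
Both are bounded by $C$, and their products with $u$ extend by zero to Lipschitz fields on $M$. Using $\re\ip{\gamma(y)\gamma_j\tilde L,\tilde L}=\ip{y,\bar e_j}$, we find $X\sim f$ and $dX\sim U\sim Y$. Furthermore,
\begin{align*}
\ip{\dv Y,y}&\sim\tfrac12\sum_j\re\Big(-\ip{\gamma(y)\gamma_jc_j\tilde K,\tilde L}+\ip{\gamma(y)c_j\tilde K,\gamma_j\tilde L}\Big)\\
&\sim\tfrac12\sum_j\ip{(\gamma_j\gamma(y)\gamma_j-\gamma(y))\tilde L,\tilde L}=\sum_j\ip{y,\bar e_j}\ip{X,\bar e_j}-n\ip{X,y}.
\end{align*}
Since $f\perp\bar e_j$, this shows $\dv Y\sim-nf$.

Let $z=w-X$, which is bounded, and integrate the divergence of $u^2\ip{z,dw-Y}$. By \eqref{eq:Hessian} and \eqref{eq:u}, the term containing $du$ tends to zero. Hence
\[
\int u^2\ip{dz,dw-Y}+u^2\ip{z,\Delta w-\dv Y}\to0.
\]
Here $u\,dz$ is bounded in $L^2$ and $dw-Y\sim dz$. By \eqref{eq:almostPDE} we also have $\int u^2|\Delta w-\dv Y-z|\to0$. Thus $\int u^2(|dz|^2+|z|^2)\to0$, which gives the first two claims.

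For the last claim, let $Z=u\ip{\nabla\varphi(X),Y}$, where $\nabla\varphi$ is the Euclidean gradient. Then $d(u\varphi(X))\approx Z$ and
\[
\dv Z\approx u\Big(\sum_j\nabla^2\varphi(f)(\bar e_j,\bar e_j)-n\ip{\nabla\varphi(f),f}\Big)=u\,(\Delta_\Sp\varphi)\circ f.
\]
It follows that $\cL(u\varphi(X))-u\,(\cL_\Sp\varphi)\circ f$ tends to zero in the dual of $W^{1,2}$. The operator $\cL^{-1}$ is uniformly bounded from this space to $L^2$, and \eqref{eq:resolvent} follows.
\end{proof}

\section{Polar Estimates}\label{sect:polar}

The function $u$ may be spread over an unbounded number of sheets. We single out one of them using a Green's function with a well chosen pole. Let $G(x,y)>0$ be the Green's function of $\cL$. It is symmetric and satisfies $a\int G(x,\cdot)=1$. Given a pole $x$, we write
\[
G=G(x,\cdot),\qquad d\m=G\,dV,\qquad r=\big((n-2)\alpha G\big)^{-\frac1{n-2}},
\]
where $\alpha=|\Sp^{n-1}|$. Thus $\m(M)=1/a$, and $r$ is asymptotic to the distance from $x$ near the pole. Testing $\cL G=\delta_x$ against $\min(G,T)$ shows that for every $T>0$,
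\begin{equation}\label{eq:Genergy}
\int_{\{G<T\}}|dG|^2=a\int(T-G)^+d\m\leq aT\,\m(\{G<T\}).
\end{equation}
The Green's function of $\cL_\Sp$ with pole $p$ is $G_\Sp(y)=|y-p|^{2-n}/((n-2)\alpha)$.

\begin{lem}\label{lem:Kato}
Let $s$ belong to the fiber of $S(M)\otimes\Sigma$ over $x$. Let $\Theta$ solve $D^2\Theta=s\delta_x$, and set $\Gamma=D\Theta$. Then on $M\setminus\{x\}$,
\[
|\Theta|\leq|s|\,G,\qquad|\Gamma|\leq(n-2)|s|\,\frac Gr.
\]
\end{lem}

\begin{proof}
We may take $|s|=1$. The leading singularities of these fundamental solutions are the Euclidean ones, so $|\Theta|/G\to1$ and $\alpha r^{n-1}|\Gamma|\to1$ at $x$. Away from $x$ and the zeros of $\Theta$, the Lichnerowicz formula and Kato's inequality give $\Delta|\Theta|\geq\frac14R_g|\Theta|\geq a|\Theta|$.

The spinor $\Gamma$ is harmonic away from $x$, so it satisfies the refined Kato inequality $|\nabla\Gamma|^2\geq\frac n{n-1}|d|\Gamma||^2$; see \cite{CGH}. With $\kappa=\frac{n-2}{n-1}$, it follows that away from $x$ and the zeros of $\Gamma$,
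\[
\Delta|\Gamma|^\kappa\geq\tfrac\kappa4R_g|\Gamma|^\kappa\geq a|\Gamma|^\kappa.
\]
For $\delta>0$, the functions $|\Theta|-(1+\delta)G$ and $(\alpha|\Gamma|)^\kappa-(1+\delta)r^{2-n}$ tend to $-\infty$ at $x$. By the maximum principle they have no positive maximum. Letting $\delta\to0$ gives $|\Theta|\leq G$ and $|\Gamma|\leq r^{1-n}/\alpha=(n-2)G/r$.
\end{proof}

Next we pick a pole from which all the errors of Section \ref{sect:global} look small.

\begin{lem}\label{lem:pole}
After passing to a subsequence, there are poles $x$ with $u(x)>0$ and a point $p\in\Sp^n$ such that, once $u,K,L$ are divided by $u(x)$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item each of $u-1$, $|L|-1$, $du$, $d|L|$, $L-\gamma(f)L$, $u(w-f)$, and $u(dw-U)$ tends to zero in $L^2(\m)$,
\item $\int\big(u^2|\nabla^2w|^2+|DL|^2\big)d\m\leq C$,
\item $|K(x)|\to1$ and $|K(x)+\gamma(p)K(x)|\to0$,
\item the measures $f_*\m$ converge weakly to $G_\Sp\,dV_\Sp$.
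\end{enumerate}
\end{lem}

\begin{proof}
Consider the squared norms of
\begin{gather*}
u-|K|,\quad u-|L|,\quad du,\quad d|L|,\quad L-\gamma(f)L,\quad K+\gamma(f)K,\\
u(w-f),\quad u(dw-U),
\end{gather*}
together with the squared difference of the two sides of \eqref{eq:resolvent} for each monomial $\varphi$. Add to this list the function $x\mapsto\int G(x,y)(u(y)-u(x))^2dV(y)$. By the spectral theorem its integral is
\[
2\int u\,(a^{-1}-\cL^{-1})u\leq2a^{-2}\int|du|^2.
\]
We obtain a countable list of nonnegative functions $E_1,E_2,\dots$, each of whose integrals tends to zero. Choose integers $N\to\infty$ so slowly that
\[
E=u^2|\nabla^2w|^2+|DL|^2+N(E_1+\dots+E_N)
\]
satisfies $\int E\leq C$. Since $a\int\cL^{-1}E=\int E$ and $\int u^2\geq\frac13$, there is a point $x$ with $u(x)>0$ and
\[
E(x)+\int E\,d\m\leq Cu(x)^2.
\]
Pass to a subsequence along which $f(x)\to p$. Items (i), (ii), and (iii) follow at once. We also find that $\int(\cL_\Sp\varphi)\circ f\,d\m\to\varphi(p)$ for every polynomial $\varphi$. The functions $\cL_\Sp\varphi$ are dense in $C(\Sp^n)$ and $\m(M)$ is bounded, so (iv) holds.
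\end{proof}

We keep this pole and normalization from now on. Define the Lipschitz function
\[
q=\big||w|^2-1\big|+|\ip{w,dw}|+|w^*g_{\R^{n+1}}-g|+|u-1|+\big||L|-1\big|,
\]
and set $\Phi=w/|w|$ where $w\neq0$. Fix a small $q_0=q_0(n)>0$ so that on $\{q\leq3q_0\}$ we have $u\geq\frac12$, $|L|\leq2$, and
\begin{equation}\label{eq:Phi}
|\Phi^*g_\Sp-g|\leq Cq\leq\tfrac12.
\end{equation}
In particular $\Phi$ is a local diffeomorphism there. Lemma \ref{lem:pole} implies
\begin{equation}\label{eq:q}
q\to0\ \text{ and }\ \Phi-f\to0\ \text{ in $\m$-measure},\qquad\int_{\{q\leq3q_0\}}|dq|^2d\m\leq C.
\end{equation}
For $\eta>0$ let $\zeta_\eta=\min(1,(2-2q/\eta)^+)$, and write $\zeta=\zeta_{q_0}$. Given a Lipschitz function $v$ supported in $\{q\leq2q_0\}$, define
\[
\Phi_\#v(y)=\sum_{z\in\Phi^{-1}(y)}v(z),
\]
which is a Lipschitz function on $\Sp^n$. Finally, on $\{q\leq q_0\}$ consider the ratio
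\[
H=\frac{|\Phi-p|}{r},\qquad\text{so that}\qquad H^{n-2}=\frac{G}{G_\Sp\circ\Phi}.
\]
By Lemma \ref{lem:pole}(iv), the values of $G$ on all of the sheets add up to $G_\Sp$ in a weak sense. We first deduce that no single sheet carries more than this.

\begin{lem}\label{lem:upper}
We have $\int_{\{\zeta>0\}}r^{-3/2}d\m\leq C$, and $(\zeta H-1)^+\to0$ in $\m$-measure.
\end{lem}

\begin{proof}
Let $v$ be Lipschitz and supported in $\{q\leq2q_0\}$. Apply the Sobolev inequality on $\Sp^n$ to $\hat v=(\Phi_\#v^2)^{1/2}$. Since $\Phi_\#(|v|^{2n/(n-2)})\leq\hat v^{2n/(n-2)}$, the Cauchy-Schwarz inequality and \eqref{eq:Phi} give
\[
\Big(\int|v|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\leq C\int|dv|^2+v^2.
\]
Take $v=\zeta_{2q_0}\min(1,(2G/T-1)^+)$. On its support $dV\leq\frac2Td\m$, so \eqref{eq:Genergy} and \eqref{eq:q} bound the right side by $C/T$. Hence $|\{\zeta>0,\,G>T\}|_g\leq CT^{-n/(n-2)}$. Summing over dyadic ranges of $G$ yields
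\begin{equation}\label{eq:tail}
\m(\{\zeta>0,\,G>T\})\leq CT^{-\frac2{n-2}}.
\end{equation}
Equivalently, $\m(\{\zeta>0,\,r<s\})\leq Cs^2$ for all $s>0$, and the first claim follows.

Now fix $T>1$, and let $v=\zeta\min((G-1/T)^+,T)\leq G$. Its support has volume at most $CT$. By \eqref{eq:Genergy} and \eqref{eq:q}, the functions $\Phi_\#v$ are bounded in $W^{1,1}(\Sp^n)$, and so they are precompact in $L^1(\Sp^n)$. The absolute Jacobian of $\Phi$ is bounded on $\{\zeta>0\}$ and tends to $1$ in $\m$-measure. Thus for every continuous $\varphi\geq0$,
\[
\int_{\Sp^n}\varphi\,\Phi_\#v\,dV_\Sp\leq\int\varphi\circ f\,d\m+o(1)\to\int_{\Sp^n}\varphi\,G_\Sp\,dV_\Sp.
\]
Every $L^1$ limit of $\Phi_\#v$ is therefore at most $G_\Sp$. For nonnegative numbers we have $\sum_k(v_k-b)^+\leq(\sum_kv_k-b)^+$, and so
\[
\int_{\{\zeta>0\}}(v-G_\Sp\circ\Phi)^+\leq C\int_{\Sp^n}(\Phi_\#v-G_\Sp)^+dV_\Sp\to0.
\]
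It follows that the set $\{\zeta=1,\ G_\Sp\circ\Phi+2/T<G\leq T\}$ has volume, and hence $\m$-measure, tending to zero. Since $G_\Sp$ has a positive lower bound, the second claim follows from \eqref{eq:q} and \eqref{eq:tail} by taking $T$ large.
\end{proof}

If $G$ were shared among several sheets, then $H$ would be smaller than $1$ on each of them. The bound on $\Gamma$ in Lemma \ref{lem:Kato} is superlinear in $G$, so $\Gamma$ would then be too small to reproduce the value of $K$ at the pole. The next lemma makes this precise.

\begin{lem}\label{lem:onesheet}
We have $\zeta H\to1$ in $L^1(\m)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:Kato} with $s=K(x)$, and let $\Xi=(1-\gamma(p))L$. The constant matrix $\gamma(p)$ commutes with $D$, so $D((1-\gamma(p))K)=-\lambda\Xi$. Using $D\Gamma=s\delta_x$ and Lemma \ref{lem:pole}(iii),
\begin{equation}\label{eq:flux}
\Big|\int\ip{\Gamma,\Xi}\Big|=\frac1\lambda\big|\ip{K(x),(1-\gamma(p))K(x)}\big|\to\frac4n=\frac{n-2}{a_0}.
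\end{equation}
Since $\Xi=\gamma(f-p)L+(L-\gamma(f)L)$, Lemma \ref{lem:pole}(i) shows that $|\Xi|-|f-p|\to0$ in $L^2(\m)$.

The set $\{\zeta<1\}$ makes a negligible contribution to \eqref{eq:flux}. Indeed, integrating by parts and using the bound on $\Theta$,
\[
\Big|\int\ip{\Gamma,(1-\zeta)\Xi}\Big|=\Big|\int\ip{\Theta,D((1-\zeta)\Xi)}\Big|\leq C\int_{\{\zeta<1\}}\big(|d\zeta||\Xi|+|DL|\big)d\m.
\]
This tends to zero because $d\zeta$ and $DL$ are bounded in $L^2(\m)$, while $\int_{\{\zeta<1\}}(1+|\Xi|^2)\,d\m\to0$. The bound on $\Gamma$ and \eqref{eq:flux} now give
\[
\int\zeta\,\frac{|\Xi|}{r}\,d\m\geq\frac1{a_0}-o(1)=\m(M)-o(1).
\]
On $\{\zeta>0\}$ the difference $|\Xi|-|\Phi-p|$ is bounded and tends to zero in $\m$-measure. By Lemma \ref{lem:upper} and H\"older's inequality, we may replace $|\Xi|$ by $|\Phi-p|$ to obtain
\[
\int(\zeta H-1)\,d\m\geq-o(1).
\]
On the other hand, Lemma \ref{lem:upper} shows that $(\zeta H-1)^+$ is bounded in $L^{3/2}(\m)$ and tends to zero in measure. It therefore tends to zero in $L^1(\m)$, and so must the negative part.
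\end{proof}

\section{Convergence After Excision}\label{sect:convergence}

We can now cut out a single sphere as the region where $q$ is small and $G$ is not.

\begin{proof}[Proof of Theorem \ref{thm-Main}]
It suffices to construct $\Omega$ and $\Phi$ along a subsequence of any given sequence. Indeed, it then follows by contradiction that for each $\delta>0$ the quantities in (a), (b), and (c) can be made less than $\delta$ once $\eps$ is small in terms of $n$ and $\delta$. We therefore continue in the setting of Section \ref{sect:polar}.

Let $c_0=\min G_\Sp>0$. Lemma \ref{lem:onesheet} shows that $\m(\{G<c_0/2\})\to0$. By \eqref{eq:q} we may choose $\eta\to0$ so slowly that $\eta^{-2}\m(\{q>\eta/2\})\to0$. Define
\[
\xi=\zeta_\eta\min\big(1,(4G/c_0-1)^+\big).
\]
On the support of $\xi$ we have $dV\leq(4/c_0)\,d\m$, and so $|\{0<\xi<1\}|_g\to0$. The Cauchy-Schwarz inequality, \eqref{eq:Genergy}, and \eqref{eq:q} give
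\begin{equation}\label{eq:xiBV}
\int|d\xi|\leq C\eta^{-1}\m(\{q>\eta/2\})^{1/2}+C\,\m(\{G<c_0/2\})\to0.
\end{equation}
The function $\xi/G$ is bounded, and $1/G_\Sp$ is continuous on $\Sp^n$. By Lemma \ref{lem:onesheet} and \eqref{eq:q}, the difference $\xi/G-(1/G_\Sp)\circ f$ tends to zero in $\m$-measure. Lemma \ref{lem:pole}(iv) then implies
\begin{equation}\label{eq:volume}
\int\xi\,dV=\int\frac\xi G\,d\m\to\int_{\Sp^n}\frac1{G_\Sp}\,G_\Sp\,dV_\Sp=|\Sp^n|.
\end{equation}
By \eqref{eq:Phi} we have $|\Phi^*g_\Sp-g|\leq C\eta$ on the support of $\xi$. Combining \eqref{eq:xiBV} and \eqref{eq:volume} with the Poincar\'e inequality on $\Sp^n$ shows that $\Phi_\#\xi\to1$ in $L^1(\Sp^n)$.

By the coarea formula there is a level $s\in(\frac14,\frac34)$ with $\cH^{n-1}(\{\xi=s\})\to0$. Let $N(y)$ be the number of preimages of $y$ under $\Phi$ in the open set $\{\xi>s\}$. Since $|\{0<\xi<1\}|_g\to0$, we also have $N\to1$ in $L^1(\Sp^n)$. The map $\Phi$ is a local diffeomorphism near the compact set $\{\xi\geq s\}$, so $N$ is locally constant away from $\mathcal Z=\Phi(\{\xi=s\})$. Consequently
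\[
O=\{y\in\Sp^n\setminus\mathcal Z:N(y)=1\}
\]
is open, $\partial O\subset\mathcal Z$, and $|\Sp^n\setminus O|+\cH^{n-1}(\partial O)\to0$.

Let $O'\subset O$ be the domain given by Lemma \ref{lem:trim}, and set $\Omega=\{\xi>s\}\cap\Phi^{-1}(O')$. Then $\Phi:\Omega\to O'$ is a diffeomorphism with $|\Phi^*g_\Sp-g|\leq C\eta$. This proves (a), (c), and the first part of (b). The second part of (b) follows from \eqref{eq:q}, since $dV\leq(4/c_0)\,d\m$ on $\Omega$.

These three properties give measured Gromov-Hausdorff convergence and $|\Omega|_g\to|\Sp^n|$. Intrinsic Flat convergence follows from Theorem \ref{thm:LS} with $M_1=A_1=\Omega$ and $M_2=\Sp^n$, after composing $\Phi$ with a reflection if it reverses orientation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Cheeger}]
We have $\min(|\Omega|_g,|M\setminus\Omega|_g)\leq|\partial\Omega|_g/\Lambda\to0$, while $|\Omega|_g\to|\Sp^n|$. Hence $|M\setminus\Omega|_g\to0$ and $|M|_g\to|\Sp^n|$. The Jacobian of $f$ has absolute value at most $1$, so $|\deg f|\,|\Sp^n|\leq|M|_g$, and $\deg f=\pm1$ for large $i$.

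Now suppose $f$ is $1$-Lipschitz. By (a) and (b), there is a subset of $\Omega$ on which $|\Phi-f|=o(1)$ and whose image under $\Phi$ has almost full measure in $\Sp^n$. By (c), this subset is $o(1)$-dense in $(\Omega,d_\Omega)$. Both $\Phi$ and $f$ are $2$-Lipschitz for $d_\Omega$, so $\sup_\Omega|\Phi-f|\to0$. For $x,y\in\Omega$ we conclude that
\begin{align*}
d_\Sp(\Phi(x),\Phi(y))-o(1)&\leq d_\Sp(f(x),f(y))\leq d_M(x,y)\\
&\leq d_\Omega(x,y)\leq d_\Sp(\Phi(x),\Phi(y))+o(1).
\end{align*}
Applying Theorem \ref{thm:LS} with $M_1=M$ and $A_1=\Omega$ finishes the proof.
\end{proof}

\end{document}
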